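\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\stat}[2]{\par\medskip\noindent{\bf #1.} {\em #2}\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\par\medskip}

\def\cA{{\mathcal A}}
\def\cY{{\mathcal Y}}
\def\cO{{\mathcal O}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\fg{{\mathfrak g}}
\def\fa{{\mathfrak a}}
\def\fm{{\mathfrak m}}
\def\fs{{\mathfrak s}}
\def\fH{{\mathfrak H}}
\def\ri{{\mathrm{i}}}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\bZ{{\mathbb Z}}
\def\tr{\mathrm{tr\,}}
\def\red{\mathrm{red}}
\def\ad{\mathrm{ad}}
\def\diag{\mathrm{diag}}
\def\eps{\epsilon}

\begin{document}

\vspace*{0.5cm}
\begin{center}
{\Large \bf The spinless Sutherland type systems that arise by reduction of free motion on simple Lie groups}
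\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.2cm}

\begin{abstract}
Feh\'er showed that the reduction of free motion on a non-compact simple Lie group by the product of a maximal compact subgroup and a symmetric subgroup gives spin Sutherland systems, and asked for the spinless members of this family. We determine them, with no assumption on the group, the involution or the coadjoint orbits. Every spinless reduced Hamiltonian is a sum of decoupled real forms of the $A_n$ and $BC_n$ Sutherland Hamiltonians with repulsive singularities. In particular, the systems of the five exceptional root systems never occur. Conversely, each real form on our list is obtained from a reduction whose spin space is one point. This includes $BC_n$ systems in an arbitrary Scarf II field or with a repulsive $\cosh^{-2}$ barrier. For all reductions with one-point spin space we also describe the full reduced phase space.
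\end{abstract}

\newpage
\section{Introduction}

The solvability of many integrable many-body systems is explained by the fact that they are projections of free motion. This insight is due to Olshanetsky and Perelomov \cite{OPInv,OPRep} and to Kazhdan, Kostant and Sternberg \cite{KKS}. A Sutherland Hamiltonian can be attached to any root system, but in classical mechanics only the classical root systems have been reached by reduction of geodesic motion on their symmetric spaces. Lax pairs for the exceptional ones were found by other means (see e.g.~\cite{BCS}).

The range of the method has grown step by step. Calogero's system of oppositely charged particles \cite{Cal}, defined by imaginary shifts of some positions, was derived by reduction in \cite{ORog} and generalized by Hashizume \cite{Ha}. The $BC_n$ system with three independent couplings was obtained by Feh\'er and Pusztai \cite{FP2}, and its charged version by Ayadi and Feh\'er \cite{AF}. Feh\'er \cite{F} then placed these examples in one scheme. He reduced the free motion on an arbitrary non-compact simple Lie group $Y$ by $Y_+\times Y^+$, where $Y_+$ and $Y^+$ are fixed by a Cartan involution and by a second involution commuting with it. On a dense open part of the phase space, the outcome is a Sutherland system with spin. His paper closes by asking for the list of the spinless systems in this family.

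The closest result that we know of is in \cite{FP1}. It lists the spinless cases under three assumptions: $Y^+=Y_+$, the right-handed momentum vanishes, and the spin is eliminated by a minimal orbit of $SU(k)$ as in \cite{KKS}. The absence of the exceptional root systems is noted there as an unexplained fact. Later work on these and related classical models \cite{Re,CJRX} concerns superintegrability in the presence of spin.

In this paper we find the list of spinless Hamiltonians for the whole scheme of \cite{F}. To display it, put
\be
v_+(z):=\frac{1}{\sinh^2 z},\qquad v_-(z):=-\frac{1}{\cosh^2 z}=v_+\Bigl(z+\frac{\ri\pi}{2}\Bigr).
\label{v}\ee
For integers $1\leq m\leq n$, let $\eps_j=+1$ if $j\leq m$ and $\eps_j=-1$ if $m<j\leq n$. The list consists of three families:
\begin{align}
H_{\rm I}&=\frac12\sum_{j=1}^n p_j^2+g\sum_{j<k}v_{\eps_j\eps_k}(q_j-q_k),
\label{I}\\
H_{\rm II}&=\frac12\sum_{j=1}^n p_j^2+g\sum_{j<k}\bigl(v_{\eps_j\eps_k}(q_j-q_k)+v_{\eps_j\eps_k}(q_j+q_k)\bigr)\nonumber\\
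&\qquad\qquad\qquad+\sum_{j=1}^n\bigl(g_1v_{\eps_j}(q_j)+g_2v_{-\eps_j}(q_j)\bigr),
\label{II}\\
H_{\rm III}&=\frac12\sum_{j=1}^n p_j^2+g\sum_{j<k}\bigl(v_+(q_j-q_k)+v_-(q_j+q_k)\bigr)
+\sum_{j=1}^n\frac{a+b\sinh 2q_j}{\cosh^2 2q_j}.
\label{III}
\end{align}
The system (\ref{I}) is taken in the centre of mass frame, $\sum q_j=\sum p_j=0$. All couplings are real, and they are subject to the following conditions:
\be
\begin{array}{ll}
{\rm I}:& n\geq3,\quad g>0;\\[2pt]
{\rm II}:& n\geq1,\quad g\neq0,\quad g>0\ \hbox{unless}\ (m,n)=(1,2),\\
& g_1\geq0,\quad g_2\geq0\ \hbox{unless}\ m=n;\\[2pt]
{\rm III}:& n\geq1,\quad g>0,\quad a,b\ \hbox{arbitrary}.
\end{array}
\label{cond}\ee
The sign conditions say precisely that the terms which are singular at real positions are repulsive. The free particle is included as the case $n=1$, $g_1=g_2=0$ of (\ref{II}).

We prove that every spinless reduced Hamiltonian decouples into members of this list, and that every member occurs. Family I and the part $g>0$, $g_2\geq 0$ of family II come from the reductions cited above. To our knowledge, reductions were not previously available for family II with $g_2<0$ or $g<0$, nor for family III with general $a,b$. The external field in (\ref{III}) is the Scarf II potential.

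Section 2 shows that the list is exhaustive. Section 3 realizes each of its members and describes the full reduced phase space whenever the spin space is a point. Section 4 contains concluding remarks.

\section{Spinless Sutherland type systems from reduction}

We first recall the reduced systems and state the classification. The proof proceeds by studying the complex poles of the potential.

\subsection{The reduced system and frozen spin}

Let $Y$ be a connected non-compact simple real Lie group with finite centre. Let $\langle\ ,\ \rangle$ be a positive multiple of the Killing form of its Lie algebra $\cY$. Take a Cartan involution of $Y$ and any involution commuting with it, and denote their differentials by $\theta$ and $\gamma$. As in \cite{F}, we write
$$
\cY=\cY_+^++\cY_+^-+\cY_-^++\cY_-^-,
$$
where lower signs give the eigenvalue of $\theta$ and upper signs that of $\gamma$. The projections $\pi_\pm$, $\pi^\pm$, $\pi_\pm^\pm$ are labelled in the same way. Let $Y_+$, $Y^+$ and $Y_+^+=Y_+\cap Y^+$ be the connected subgroups belonging to $\cY_+$, $\cY^+$ and $\cY_+^+$.\footnote{The full fixed point group may be used for $Y^+$ without affecting Theorem 1, whose hypothesis and conclusion involve only Lie algebraic data.} Fix a maximal Abelian subspace $\cA\subset\cY_-^-$, which is a Euclidean space. Its centralizers in $\cY$ and in $Y_+^+$ are denoted by $\cC$ and $M$. The Lie algebra of $M$ is $\cM=\cC\cap\cY_+^+$.

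Let $\fg$, $\fa$, $\fm$ be the complexifications of $\cY$, $\cA$, $\cM$. The involutions and the scalar product are extended complex linearly. The involution $\tau:=\theta\gamma$ fixes $\cA$ pointwise, whence
\be
\fg=\cC^{\bC}+\sum_{\alpha\in\Sigma}\sum_{\eps=\pm1}\fg_{\alpha,\eps}.
\label{roots}\ee
Here $\Sigma\subset\cA^*$ is the set of roots of $\cA$, which is a possibly non-reduced root system \cite{KAH}, and $\fg_{\alpha,\eps}$ is the part of the root space of $\alpha$ on which $\tau=\eps$. Both $\theta$ and $\gamma$ map $\fg_{\alpha,\eps}$ onto $\fg_{-\alpha,\eps}$, and all other summands are orthogonal to $\fg_{\alpha,\eps}$. The components of $X\in\fg$ are written as $X_\cC$ and $X_{\alpha,\eps}$.

The roots with $\fg_{\alpha,+}\neq0$ form the restricted root system $\Sigma^0$ of $\cY_+^++\cY_-^-$. We denote its Weyl group by $W$ and an open Weyl chamber by $\check\cA$. Thus regularity is understood as in \cite{AF}, and $Y_+\exp(\check\cA)Y^+$ is open and dense in $Y=Y_+\exp(\cA)Y^+$.

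Choose any coadjoint orbit $\cO=\cO^l\times\cO^r\subset\cY_+\times\cY^+$ of $G:=Y_+\times Y^+$, with elements $\xi=(\xi^l,\xi^r)$. The phase space $T^*Y\times\cO=\{(y,J,\xi)\}$ carries the free Hamiltonian $\cH=\frac12\langle J,J\rangle$. An element $(y_l,y_r)\in G$ acts by $y\mapsto y_lyy_r^{-1}$, conjugating $J$ and $\xi^l$ by $y_l$, and $\xi^r$ by $y_r$. The reduced phase space $P_\red$ is the set of $G$-orbits of solutions of the moment map constraints
\be
\pi_+(J)=-\xi^l,\qquad \pi^+(y^{-1}Jy)=\xi^r.
\label{constr}\ee

Let $y=e^q$ with $q\in\cA$. The first constraint says that $\theta J=-J-2\xi^l$, and the second that $J+e^{2\ad_q}\tau\theta J=2e^{\ad_q}\xi^r$. Given the first, the second is therefore equivalent to
\begin{gather}
\phi(\xi):=\pi_+^+(\xi^l_\cC+\xi^r_\cC)=0,\qquad
J_\cC=p-\xi^l_\cC+\pi_-(\xi^r_\cC)\quad\hbox{with some}\quad p\in\cA,
\label{sol1}\\
\bigl(e^{\alpha(q)}-\eps e^{-\alpha(q)}\bigr)J_{\alpha,\eps}
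=-2\bigl(e^{\alpha(q)}\xi^l_{\alpha,\eps}+\eps\,\xi^r_{\alpha,\eps}\bigr).
\label{sol2}
\end{gather}
According to Propositions 1 and 2 of \cite{F}, the part of $P_\red$ lying over $\check\cA$ is the stratified symplectic space
$$
\check P_\red=T^*\check\cA\times\cO_\red,\qquad \cO_\red:=\phi^{-1}(0)/M,
$$
and its Hamiltonian is obtained by inserting (\ref{sol1}) and (\ref{sol2}) into $\cH$. Using $\theta\xi^l_{\alpha,\eps}=\xi^l_{-\alpha,\eps}$ and $\theta\xi^r_{\alpha,\eps}=\eps\,\xi^r_{-\alpha,\eps}$, we write the result as
\be
\cH_\red(q,p,\xi)=\frac12\langle p,p\rangle+V_0(\xi)+V(q,\xi),
\label{Hred}\ee
where $2V_0=\langle\xi^l_\cC,\xi^l_\cC\rangle+\langle\pi_-(\xi^r_\cC),\pi_-(\xi^r_\cC)\rangle$ and
\begin{gather}
V(q,\xi)=-\sum_{\alpha>0}\sum_{\eps=\pm1}
\Bigl(S_{\alpha,\eps}+\bigl(\eps e^{\alpha(q)}+e^{-\alpha(q)}\bigr)T_{\alpha,\eps}\Bigr)v_\eps(\alpha(q)),
\label{V}\\
S_{\alpha,\eps}:=\langle\xi^l_{\alpha,\eps},\xi^l_{-\alpha,\eps}\rangle+\langle\xi^r_{\alpha,\eps},\xi^r_{-\alpha,\eps}\rangle,\qquad
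T_{\alpha,\eps}:=\langle\xi^l_{\alpha,\eps},\xi^r_{-\alpha,\eps}\rangle=\eps\langle\xi^r_{\alpha,\eps},\xi^l_{-\alpha,\eps}\rangle.
\nonumber
\end{gather}

A reduction is called spinless in \cite{F} if $\cO_\red$ is a single point. For the classification, a weaker hypothesis suffices. Up to an overall sign, the Hamiltonian vector field on $\cO$ of a function $F$ on $\cY_+\times\cY^+$ is
$$
\mathbf{X}_F(\xi)=\bigl([\nabla_lF,\xi^l],[\nabla_rF,\xi^r]\bigr),
$$
where $\nabla_lF\in\cY_+$ and $\nabla_rF\in\cY^+$ are the partial gradients. We call $\xi\in\phi^{-1}(0)$ \emph{frozen} if
\be
\mathbf{X}_{V_0+V(q,\cdot)}(\xi)\in\bigl\{([d,\xi^l],[d,\xi^r])\,\vert\,d\in\cM\bigr\}
\qquad\hbox{for all}\quad q\in\check\cA.
\label{frozen}\ee
This means exactly that $T^*\check\cA\times\{[\xi]\}$ is invariant under the reduced dynamics. The condition is automatic if $\cO_\red$ is a point. Since Hamiltonian flows preserve the strata \cite{OR}, it also holds on every zero-dimensional stratum of $\cO_\red$, and on every stratum along which $\cH_\red$ does not depend on the spin.

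\stat{Theorem 1}{Let $Y$, $\gamma$ and $\cO$ be arbitrary, and let $\xi$ be frozen. Then there is an orthogonal decomposition $\cA=\cA_1\oplus\cdots\oplus\cA_N$ such that
$$
\cH_\red(q,p,\xi)=V_0(\xi)+\sum_{i=1}^N\lambda_iH_i
$$
with constants $\lambda_i>0$ and functions $H_i$ of the components of $q$ and $p$ in $\cA_i$. In suitable linear coordinates on $\cA_i$ and their conjugate momenta, each $H_i$ is one of the Hamiltonians (\ref{I}), (\ref{II}), (\ref{III}), with parameters obeying (\ref{cond}).}

The proof occupies the rest of this section, throughout which $\xi$ is frozen.

\subsection{The poles of the potential}

For $x\in\cA$, introduce the automorphisms $t_x:=e^{\ri\,\ad_x}$ and $\tau_x:=t_x^{-2}\tau$ of $\fg$. Such automorphisms are a standard tool for pairs of involutions \cite{Mat}. The fixed point subalgebra of $\tau_x$ is
\be
\fg^x=\fa+\fm+\sum_{\alpha\in\Sigma^x}\fg^x_\alpha .
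\label{gx}\ee
Here $\Sigma^x$ consists of the roots $\alpha$ for which $\eps:=e^{2\ri\alpha(x)}$ equals $\pm1$ and $\fg^x_\alpha:=\fg_{\alpha,\eps}$ is non-zero. For $x=0$ this agrees with the earlier notation.

Let $\eta^x$ be the orthogonal projection of $\xi^l+t_x\xi^r$ onto $\fg^x$. Its component in $\fa+\fm$ is $\phi(\xi)=0$, and its other components satisfy
\be
\eta^x_\alpha=\xi^l_{\alpha,\eps}+e^{\ri\alpha(x)}\xi^r_{\alpha,\eps},\qquad
\theta\eta^x_\alpha=\eta^x_{-\alpha}.
\label{eta}\ee
For an affine hyperplane $h=\{x\in\cA\,\vert\,\langle e_h,x\rangle=c_h\}$ with unit normal $e_h$, choose $x\in h$ and define
\be
Z_h:=\sum_{\alpha\in\Sigma^x,\ \alpha\perp h}\frac{\eta^x_\alpha}{\vert\alpha\vert^2},\qquad
g_h:=-\frac12\langle\eta^x,Z_h\rangle
=-\frac12\sum_{\alpha\in\Sigma^x,\ \alpha\perp h}\frac{\langle\eta^x_\alpha,\eta^x_{-\alpha}\rangle}{\vert\alpha\vert^2}.
\label{gh}\ee
The notation $\alpha\perp h$ means that $\alpha$ is constant on $h$, so these quantities do not depend on the choice of $x$. We call $h$ a \emph{mirror} if the sums are not empty, and put
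$$
\fH:=\{h\,\vert\,g_h\neq0\}.
$$
The mirrors form a locally finite family, since each is given by an equation $2\alpha(x)=k\pi$ with $\alpha\in\Sigma$ and $k\in\bZ$.

\stat{Lemma 2}{As a meromorphic function of $q\in\fa$, the potential is the absolutely convergent sum
\be
V(q,\xi)=\sum_h\frac{g_h}{(\langle e_h,q\rangle-\ri c_h)^2}.
\label{poles}\ee
We have $g_{-h}=\overline{g_h}$, where $-h=\{-x\,\vert\,x\in h\}$. If $0\in h$, then $g_h\geq0$, with equality if and only if $\eta^0_\alpha=0$ for all $\alpha\in\Sigma^0$ with $\alpha\perp h$.}

\pf Regard one term of (\ref{V}) as a function $f$ of $z=\alpha(q)$. Its poles lie among the points $z_0$ with $e^{2z_0}=\eps$. For any such point,
$$
f(z)=-\frac{S_{\alpha,\eps}+2e^{-z_0}T_{\alpha,\eps}\cosh(z-z_0)}{\sinh^2(z-z_0)}.
$$
This is even in $z-z_0$. Writing $z_0=\ri\alpha(x)$, we get from (\ref{eta}) that
$$
S_{\alpha,\eps}+2e^{-z_0}T_{\alpha,\eps}=\langle\eta^x_\alpha,\eta^x_{-\alpha}\rangle.
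$$
So the principal part at $z_0$ is $-\langle\eta^x_\alpha,\eta^x_{-\alpha}\rangle(z-z_0)^{-2}$. Both $f$ and the sum of its principal parts are $2\pi\ri$-periodic and tend to zero as $\mathrm{Re}\,z\to\pm\infty$. They coincide by Liouville's theorem, which proves (\ref{poles}).

Complex conjugation with respect to $\cY$ sends $\eta^x_\alpha$ to $\eta^{-x}_\alpha$, giving $g_{-h}=\overline{g_h}$. The last claim holds because $\eta^0_\alpha\in\cY$ and the form $-\langle X,\theta X\rangle$ is positive definite on $\cY$.
\epf

The derivation of (\ref{poles}) used no property of $\xi$. It is therefore an identity between quadratic forms on $\cY_+\times\cY^+$, and can be differentiated with respect to $\xi$.

\stat{Lemma 3}{For every mirror $h$ there is $d_h\in\fm$ such that, for all $x\in h$, the element $X_h:=Z_h-d_h$ of $\fg^x$ commutes with $\xi^l$, with $t_x\xi^r$ and with $\eta^x$.}

\pf By analytic continuation, (\ref{frozen}) holds for all $q\in\fa$ away from the poles, with $\fm$ in place of $\cM$. Multiply it by $(\langle e_h,q\rangle-\ri c_h)^2$ and let $q\to\ri x$, where $x\in h$ lies on no other mirror. By (\ref{poles}), this gives
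$$
\mathbf{X}_{g_h}(\xi)=-([d_h,\xi^l],[d_h,\xi^r])\quad\hbox{for some}\quad d_h\in\fm.
$$
For any $x\in h$, the variation of $g_h$ is $-\langle\delta\xi^l+t_x\delta\xi^r,Z_h\rangle$. The element $Z_h$ is fixed by $\theta$ and by $\tau_x$, hence also by $\theta\tau_x=t_x\gamma t_x^{-1}$. Therefore $\nabla_lg_h=-Z_h$ and $\nabla_rg_h=-t_x^{-1}Z_h$. Since $t_xd_h=d_h$, the first two claims follow. The third is a consequence, because the projection onto $\fg^x$ commutes with $\ad_{X_h}$.
\epf

\subsection{Reflection symmetry}

We next show that the poles force a reflection symmetry. A phenomenon of this kind is known for commutants of Schr\"odinger operators \cite{Ta}. Our argument instead adapts the usual rank one construction of Weyl group elements \cite{He}, so that the resulting element also fixes the spin.

\stat{Proposition 4}{If $h\in\fH$, then the orthogonal reflection $s_h$ of $\cA$ in $h$ satisfies $g_{s_h(h')}=g_{h'}$ for every hyperplane $h'$.}

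\pf Choose $x\in h$ lying on no other mirror, so that all elements of $\Sigma^x$ are normal to $h$. Abbreviate $e=e_h$, $X=X_h$ and $\eta=\eta^x$. Then $X$ commutes with the subspace $e^\perp\subset\cA$. Since $\alpha(e)^2=\vert\alpha\vert^2$ for $\alpha\in\Sigma^x$, equation (\ref{gh}) gives
$$
[e,[e,X]]=\eta.
$$
Put $e':=[X,[X,e]]$. By the Jacobi identity and Lemma 3,
$$
[e,e']=[X,[e,[X,e]]]=-[X,\eta]=0.
$$
The centralizer of $e$ in $\fg^x$ is $\fa+\fm$, and $\theta e'=-e'$ because $\theta X=X$. Hence $e'\in\fa$. Moreover, $e'$ is orthogonal to $e^\perp$, and
$$
\langle e',e\rangle=\langle X,[e,[e,X]]\rangle=\langle Z_h,\eta\rangle=-2g_h.
$$
Thus $(\ad_X)^2e=-\nu^2e$ for a complex number $\nu$ with $\nu^2=2g_h\neq0$.

It follows that the automorphism $\sigma:=\exp(\pi\nu^{-1}\ad_X)$ sends $e$ to $-e$ and fixes $e^\perp$ pointwise. So it acts on $\cA$ as the linear part $s$ of $s_h$. It commutes with $\tau_x$, and by Lemma 3 it fixes $\xi^l$ and $t_x\xi^r$. For $x'\in\cA$ we have $\sigma t_{x'}\sigma^{-1}=t_{sx'}$, and consequently
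$$
\sigma\tau_{x+x'}\sigma^{-1}=\tau_{x+sx'},\qquad
\sigma(\xi^l+t_{x+x'}\xi^r)=\xi^l+t_{x+sx'}\xi^r.
$$
Therefore $s\Sigma^{x+x'}=\Sigma^{x+sx'}$ and $\sigma\eta^{x+x'}_\alpha=\eta^{x+sx'}_{s\alpha}$. As $x+sx'=s_h(x+x')$ and $\sigma$ preserves the scalar product, the claim follows from (\ref{gh}).
\epf

The family $\fH$ is thus locally finite and stable under the reflections in its members. By (\ref{eta}), it is also stable under translations by the full rank lattice $\{x\,\vert\,\alpha(x)\in2\pi\bZ\ \forall\alpha\in\Sigma\}$. Hence every member has infinitely many parallels in $\fH$, and no irreducible factor of the reflection group generated by $\fH$ is finite.

By the structure theory of Euclidean reflection groups \cite[Ch.~V, \S3 and Ch.~VI, \S2.5]{Bou}, such a family is the set of reflecting hyperplanes of an affine Weyl group. That is, there are a reduced root system $R\subset\cA^*$, possibly empty or not spanning $\cA^*$, and a vector $\delta\in\cA$ such that
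\be
\fH=\bigl\{\,\{x\in\cA\,\vert\,\beta(x+\delta)=k\pi\}\ \big\vert\ \beta\in R,\ k\in\bZ\,\bigr\}.
\label{arr}\ee
By Proposition 4, $g_h$ is constant on the orbits of this affine Weyl group.

\subsection{Exclusion of the exceptional root systems}

\stat{Proposition 5}{No irreducible component of $R$ is of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$.}

\pf Suppose that $R_1$ is such a component. Take $x=-\delta$ and write $\eta=\eta^x$. The automorphisms $\tau_x$ and $\theta$ preserve the compact real form $\cY_++\ri\cY_-$ of $\fg$, and $\theta$ preserves $\fg^x$. So $(\fg^x,\theta)$ is the complexification of a compact symmetric pair. By (\ref{gx}), $\fa$ is a Cartan subspace of this pair and $\Sigma^x$ is its restricted root system.

By (\ref{arr}), each element of $R_1$ is normal to a member of $\fH$ through $x$, and is therefore proportional to an element of $\Sigma^x$. Let $R'$ be the set of all elements of $\Sigma^x$ that arise in this way. It is an irreducible root system with the same Weyl group as $R_1$, and it lies in one irreducible component $\Sigma'$ of $\Sigma^x$.

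Reflection subgroups of the classical Weyl groups have only classical components. Hence $\Sigma'$ is exceptional, and in particular reduced. It follows that $R'$ has the same type as $R_1$, and (\ref{gh}) gives
\be
\langle\eta_\mu,\eta_{-\mu}\rangle\neq0\qquad\hbox{for all}\quad\mu\in R'.
\label{nz}\ee
The long roots of $R'$ are long in $\Sigma'$. Indeed, either $R'$ has two root lengths, or it has rank at least 6 and then $\Sigma'$ is simply laced.

Choose long roots $\alpha,\beta\in R'$ at angle $\pi/3$. Then $\beta-\alpha\in R'$. Apply Lemma 3 to the mirror through $x$ normal to $\alpha$. It yields $d\in\fm$ with $[\eta_\alpha+\eta_{-\alpha}-d,\eta]=0$, or in components
\be
[d,\eta_\mu]=[\eta_\alpha,\eta_{\mu-\alpha}]+[\eta_{-\alpha},\eta_{\mu+\alpha}],\qquad\mu\in R'.
\label{comp}\ee
Here $\eta_0=0$, and the components labelled by vectors longer than $\alpha$ vanish. Hence
\be
[d,\eta_\mu]=0\qquad\hbox{if}\quad\mu=\alpha\quad\hbox{or}\quad\mu\in R',\ \mu\perp\alpha,
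\label{dzero}\ee
whereas $[d,\eta_\beta]=[\eta_\alpha,\eta_{\beta-\alpha}]$.

The element $[\eta_\alpha,\eta_{-\alpha}]$ of $\fa+\fm$ is odd under $\theta$. It therefore lies in $\fa$, and equals $\langle\eta_\alpha,\eta_{-\alpha}\rangle$ times the vector dual to $\alpha$. Since $\beta-2\alpha$ is not a root, we obtain
$$
[\eta_{-\alpha},[\eta_\alpha,\eta_{\beta-\alpha}]]
=\frac12\vert\alpha\vert^2\langle\eta_\alpha,\eta_{-\alpha}\rangle\,\eta_{\beta-\alpha}.
$$
This is non-zero by (\ref{nz}), and thus
\be
[d,\eta_\beta]\neq0.
\label{dnonzero}\ee

Consider the irreducible factor of the symmetric pair to which $\Sigma'$ belongs. By the classification of symmetric spaces \cite[Ch.~X, Table VI]{He}, an irreducible pair with exceptional restricted root system is either of group type, or is one of G, FI, EI, EII, EV, EVI, EVIII, EIX. In the latter eight cases the long roots have multiplicity one.

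If $\fg^x_\beta$ is one-dimensional, then $\ad_d$ acts on it by a scalar and is skew for the non-degenerate form $\langle X,\theta X'\rangle$. The scalar is therefore zero, contradicting (\ref{dnonzero}).

In the group case, the factor is $\fs\oplus\fs$ with $\fs$ complex simple, and $\theta$ exchanges the summands. We can identify $\Sigma'$ with the root system of $\fs$. Then $\fg^x_\mu$ is spanned by $(E_\mu,0)$ and $(0,E_{-\mu})$, where the $E_\mu$ are root vectors, and $d$ acts on the factor as $(d_0,d_0)$ with $d_0$ in the Cartan subalgebra of $\fs$. The eigenvalues of $\ad_d$ on $\fg^x_\mu$ are $\pm\mu(d_0)$. By (\ref{nz}) and (\ref{dzero}), $d_0$ is annihilated by $\alpha$ and by all roots of $R'$ orthogonal to $\alpha$. For $R'=G_2,F_4,E_6,E_7,E_8$, the roots orthogonal to a long root form a system of type $A_1,C_3,A_5,D_6,E_7$, respectively. Together with $\alpha$ they always span the same space as $R'$. Hence $\beta(d_0)=0$, which again contradicts (\ref{dnonzero}).
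\epf

\subsection{Real forms}

We now complete the proof of Theorem 1. Split $\cA$ orthogonally into the spans of the irreducible components of $R$ and a remainder. By (\ref{poles}) and (\ref{arr}), the Hamiltonian splits accordingly, and the remainder contributes free particles. It is thus enough to treat one component, which by Proposition 5 is of one of the types
$$
A_{n-1}\ (n\geq3),\qquad B_n\ (n\geq3),\qquad C_n\ (n\geq1),\qquad D_n\ (n\geq4).
$$
We use the standard coordinates, in which the roots are among $\pm q_j\pm q_k$, $\pm q_j$, $\pm2q_j$. After extracting a positive overall factor, the kinetic energy is $\frac12\sum p_j^2$. The couplings that appear below are positive multiples of the corresponding $g_h$. Since $\fH=-\fH$ by Lemma 2, we have
\be
2\beta(\delta)\in\pi\bZ\qquad\hbox{for all}\quad\beta\in R.
\label{delta}\ee
The series (\ref{poles}) is summed by means of $\sum_{k\in\bZ}(z-\ri\pi k)^{-2}=v_+(z)$.

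For $A_{n-1}$ with $n\geq3$, all reflecting hyperplanes are conjugate. The potential is therefore $g\sum_{j<k}v_+(z_j-z_k)$ with $z=q+\ri\delta$, where $g\neq 0$ is real by Lemma 2. By (\ref{delta}), each $\delta_j-\delta_1$ equals $0$ or $\pi/2$ modulo $\pi$. Reordering the particles gives (\ref{I}). At least two of the $\eps_j$ agree, so a member of $\fH$ from this component passes through the origin, and $g>0$.

In the remaining cases, the hyperplanes belong to the three families
\be
x'_j\pm x'_k\in\pi\bZ,\qquad x'_j\in\pi\bZ,\qquad x'_j\in\frac\pi2+\pi\bZ,
\qquad\hbox{where}\quad x':=x+\delta.
\label{fam}\ee
Only the first family is present for $D_n$, the first two for $B_n$, and all three for $C_n$ (the first being empty if $n=1$). Each family that is present is a single orbit of the affine Weyl group. Hence the potential is
\be
g\sum_{j<k}\bigl(v_+(z_j-z_k)+v_+(z_j+z_k)\bigr)+\sum_j\bigl(g_1v_+(z_j)+g_2v_-(z_j)\bigr),
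\qquad z=q+\ri\delta,
\label{BC}\ee
with complex couplings and $g\neq0$. This function is even and $\ri\pi$-periodic in each $z_j$. By (\ref{delta}), the numbers $4\delta_j/\pi$ are integers of equal parity.

Suppose that they are even. Then $x\mapsto-x$ preserves each family in (\ref{fam}), so $g$, $g_1$, $g_2$ are real. Each $\delta_j$ is $0$ or $\pi/2$ modulo $\pi$. Shifting all $\delta_j$ by $\pi/2$ merely exchanges $g_1$ and $g_2$, so we may assume that $\delta_1=0$. After reordering we obtain (\ref{II}). By Lemma 2, every $v_+$ that occurs in (\ref{II}) has a non-negative coefficient. A pair term $v_+$ occurs whenever $n\geq2$ and $(m,n)\neq(1,2)$, the term $g_1v_+$ always occurs, and $g_2v_+$ occurs if $m<n$. This gives (\ref{cond}).

Suppose that they are odd. Then $x\mapsto-x$ preserves the first family and exchanges the other two, so $g$ is real and $g_2=\overline{g_1}$. After changing the signs of some coordinates, all $\delta_j$ equal $\pi/4$ modulo $\pi$. The identity
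$$
g_1v_+\Bigl(q_j+\frac{\ri\pi}4\Bigr)+\overline{g_1}\,v_-\Bigl(q_j+\frac{\ri\pi}4\Bigr)
=\frac{-4\,\mathrm{Re}\,g_1+4\,(\mathrm{Im}\,g_1)\sinh2q_j}{\cosh^22q_j}
$$
turns (\ref{BC}) into the potential of (\ref{III}). For $n\geq2$ there is a pole at $q_1=q_2$, whence $g>0$. For $n=1$ the value of $g$ is immaterial in both (\ref{II}) and (\ref{III}). Theorem 1 is proved.
\epf

\section{The spinless examples}

\subsection{Realization of all members of the list}

The next result shows that neither the families nor the conditions (\ref{cond}) can be narrowed, even if spinless is understood in the strict sense.

\stat{Theorem 6}{For each of the Hamiltonians (\ref{I}), (\ref{II}), (\ref{III}) with parameters obeying (\ref{cond}), there are $Y$, $\gamma$ and $\cO$ such that $\cO_\red$ is a single point and $\cH_\red$ equals the given Hamiltonian up to an additive constant.}

We prove this by five constructions. The first two are known \cite{KKS,ORog,FP2,AF}, and are recalled because the others build on them. In all cases $\theta X=-X^\dagger$. Scalars in block matrices stand for multiples of the $n\times n$ unit matrix, and we put $I:=\diag(\eps_1,\ldots,\eps_n)$ and $\mathbf{q}:=\diag(q_1,\ldots,q_n)$.

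For $\kappa>0$, the matrices
\be
X(u):=\ri(uu^\dagger-\kappa),\qquad u\in\bC^n,\quad u^\dagger u=n\kappa,
\label{KKS}\ee
form an orbit of $SU(n)$. The diagonal of $X(u)$ vanishes exactly if $\vert u_j\vert^2=\kappa$ for all $j$. The diagonal torus then conjugates $X(u)$ into the matrix $X_\kappa$ whose off-diagonal entries all equal $\ri\kappa$ \cite{KKS}.

\medskip\noindent
{\bf (a) Family I.} Take $Y=SL(n,\bC)$ with $\langle X,X'\rangle=\mathrm{Re}\,\tr(XX')$ and $\gamma X=-IX^\dagger I$. Then $\cA$ and $\cM$ consist of the real and the imaginary traceless diagonal matrices, and $\tau=\eps_j\eps_k$ on the root space of $q_j-q_k$. Let $\cO^l$ be the orbit (\ref{KKS}) and $\cO^r=\{0\}$. Then $\cO_\red$ is the point represented by $X_\kappa$, and (\ref{V}) gives (\ref{I}) with $g=\kappa^2$.

\medskip
In the next three cases $Y=SU(n,n)$ is defined by the Hermitian form $Q$ below, $\langle X,X'\rangle=\frac12\tr(XX')$, and $\cA$ consists of the matrices $q$:
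$$
Q=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
q=\begin{bmatrix}\mathbf{q}&0\\0&-\mathbf{q}\end{bmatrix}.
$$
The involution $\theta$ is conjugation by $Q$. We let $\tau$ be conjugation by a diagonal matrix $D$, so that $\gamma$ is conjugation by $DQ$. For our choices of $D$, the elements $\ri Q$ and $\ri DQ$ are central in $\cY_+$ and $\cY^+$, respectively. The algebra $\cM$ consists of the matrices $\ri\,\diag(\mathbf{d},\mathbf{d})$ with $\mathbf{d}$ real, diagonal and traceless. The root $q_j-q_k$ occupies the entries $(j,k)$ and $(n+k,n+j)$, the root $q_j+q_k$ the entries $(j,n+k)$ and $(k,n+j)$, and $2q_j$ the entry $(j,n+j)$.

\medskip\noindent
{\bf (b) Family II with $g>0$ and $g_1,g_2\geq0$.} Take $D=\diag(I,I)$ and the orbits formed by
\be
\xi^l=\begin{bmatrix}X(u)&X(u)\\X(u)&X(u)\end{bmatrix}+\ri x_0Q,\qquad
\xi^r=\ri y_0DQ,
\label{orb}\ee
with real constants $x_0$, $y_0$. The constraint $\phi=0$ removes the diagonal of $X(u)$, so $\cO_\red$ is a point. The roots $q_j\pm q_k$ have $\eps=\eps_j\eps_k$, $S=-\kappa^2$ and $T=0$. The roots $2q_j$ have $\eps=1$, $S=-(x_0^2+y_0^2)/2$ and $T=-\eps_jx_0y_0/2$. They contribute
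\be
\frac{x_0^2+y_0^2+2\eps_jx_0y_0\cosh2q_j}{2\sinh^22q_j}
=\frac{(x_0+y_0)^2}{8}v_{\eps_j}(q_j)+\frac{(x_0-y_0)^2}{8}v_{-\eps_j}(q_j).
\label{ext}\ee
We obtain (\ref{II}) with $g=\kappa^2$ and arbitrary $g_1,g_2\geq0$.

\medskip\noindent
{\bf (c) Family III.} Keep (\ref{orb}), but take the block matrix $D=\diag(1,-1)$. Now $\cY^+\simeq sl(n,\bC)\oplus\bR$, and $\cO_\red$ is a point for the same reason as before. The roots $q_j-q_k$ have $\eps=1$ and the roots $q_j+q_k$ have $\eps=-1$, both with $S=-\kappa^2$ and $T=0$. For $2q_j$ we find $\eps=-1$, $S=(y_0^2-x_0^2)/2$ and $T=x_0y_0/2$. Thus (\ref{V}) gives (\ref{III}) with
$$
g=\kappa^2,\qquad a+\ri b=\frac12(y_0-\ri x_0)^2.
$$
Every pair $(a,b)\in\bR^2$ is attained.

\medskip\noindent
{\bf (d) Family II with $(m,n)=(1,2)$ and $g<0$.} Take $n=2$, $I=\diag(1,-1)$, $D=\diag(I,I)$ and
$$
\xi^l=\ri x_0Q,\qquad
\xi^r=\begin{bmatrix}X&XI\\IX&IXI\end{bmatrix}+\ri y_0DQ,\qquad
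X=\begin{bmatrix}\ri s&w\\\bar w&-\ri s\end{bmatrix},
$$
where $s\in\bR$, $w\in\bC$ and $\vert w\vert^2-s^2=\kappa^2$. The first term of $\xi^r$ runs over a one-sheeted hyperboloid in an $su(1,1)$ ideal of $\cY^+$, so this defines a coadjoint orbit. The constraint is $s=0$, after which $M$ rotates $w$ into $\kappa$. The roots $q_1\pm q_2$ have $\eps=-1$, $S=\kappa^2$ and $T=0$, while the roots $2q_j$ again contribute (\ref{ext}). This gives $g=-\kappa^2$ with arbitrary $g_1,g_2\geq0$.

\medskip\noindent
{\bf (e) Family II with $m=n$ and $g_2<0$.} Let $Y=SU(n,2n)$ be defined by the block matrix $\diag(1,-1,-1)$, with $\langle X,X'\rangle=\frac12\tr(XX')$. Let $\gamma$ be conjugation by $\diag(1,-1,1)$. Then $Y^+\simeq S(U(n,n)\times U(n))$, and $\tau$ is conjugation by $\diag(1,1,-1)$. We take for $\cA$ the matrices having $\mathbf{q}$ in the blocks $(1,2)$ and $(2,1)$ and zeros elsewhere. The algebra $\cM$ consists of the traceless matrices $\diag(\ri\mathbf{d},\ri\mathbf{d},L)$ with $\mathbf{d}$ real diagonal and $L\in u(n)$.

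Fix $\lambda\in\bR$ and $\rho>0$. Our orbits are formed by
\begin{gather*}
\xi^l=\diag\bigl(2X(u)+4\ri\lambda,\,-2\ri\lambda,\,-2\ri\lambda\bigr),\\
\xi^r=\begin{bmatrix}2\ri\lambda+B_1&0&B\\0&-4\ri\lambda&0\\B^\dagger&0&2\ri\lambda+B_2\end{bmatrix},
\qquad
\zeta:=\begin{bmatrix}B_1&B\\B^\dagger&B_2\end{bmatrix},
\end{gather*}
where $\zeta$ runs over the $U(n,n)$-orbit of the point $B_1=B_2=0$, $B=\sqrt2\rho$. On this non-compact orbit we have $\zeta^2=2\rho^2$.

Since $\xi^l+\xi^r$ is traceless and scalar matrices act trivially, the trace condition in $\cM$ can be ignored, both in the constraint and in the group action. The constraint $\phi=0$ then reads
$$
B_2=0,\qquad 2X(u)_{jj}+(B_1)_{jj}=0\quad(j=1,\ldots,n).
$$
Together with $\zeta^2=2\rho^2$, the first equation gives $B^\dagger B=2\rho^2$ and $B_1B=0$. Hence $B_1=0$, and the diagonal of $X(u)$ vanishes. The torus brings $X(u)$ to $X_\kappa$, and the factor $U(n)$ then brings $B$ to $\sqrt2\rho$. So $\cO_\red$ is a point.

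Conjugate by $\frac1{\sqrt2}\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$ in the first two blocks. Then $q$ becomes $\diag(\mathbf{q},-\mathbf{q},0)$, and the representative of $\cO_\red$ becomes
$$
\xi^l=\begin{bmatrix}X_\kappa+\ri\lambda&X_\kappa+3\ri\lambda&0\\X_\kappa+3\ri\lambda&X_\kappa+\ri\lambda&0\\0&0&-2\ri\lambda\end{bmatrix},
\qquad
\xi^r=\begin{bmatrix}-\ri\lambda&3\ri\lambda&\rho\\3\ri\lambda&-\ri\lambda&\rho\\\rho&\rho&2\ri\lambda\end{bmatrix}.
$$
The roots $q_j\pm q_k$ and $2q_j$ contribute as in case (b) with $m=n$ and $x_0=y_0=3\lambda$. The additional roots $q_j$ occupy the blocks $(1,3)$ and $(3,2)$, and have $\eps=-1$, $S=\rho^2$ and $T=0$. We arrive at (\ref{II}) with
$$
g=\kappa^2,\qquad g_1=\frac92\lambda^2,\qquad g_2=-\rho^2.
$$
Cases (a)--(e) exhaust (\ref{cond}), which proves Theorem 6.
\epf

\stat{Corollary 7}{Every system with frozen spin has $\dim\cA$ functionally independent constants of motion in involution, which are polynomial in the momenta.}

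\pf By Theorem 1 it suffices to treat the above examples, for which the argument of \cite{AF} applies. Take $\mathrm{Re}\,\tr J^k$ with $k=2,\ldots,n$ in case (a), and $\tr J^{2k}$ with $k=1,\ldots,n$ in the other cases. These real $G$-invariant functions Poisson commute and include a multiple of $\cH$. Their reductions are polynomials in $p$ with leading terms $\sum p_j^k$ and $2\sum p_j^{2k}$, respectively, and are therefore independent.
\epf

\subsection{The full reduced phase space}

So far we have worked on $\check P_\red$. We now describe all of $P_\red$ for an arbitrary reduction with $\cO_\red=\{[\xi]\}$. Put $H(q,p):=\cH_\red(q,p,\xi)$, and let $\cA_\circ\subset\cA$ be the complement of those members of $\fH$ that contain the origin. By (\ref{poles}), this is the set of real positions at which $H$ is regular.

\stat{Theorem 8}{If $\cO_\red$ is a single point, then $\cA_\circ$ and $H$ are $W$-invariant, and there is a homeomorphism
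$$
(T^*\cA_\circ)/W\simeq P_\red .
$$
It extends the symplectic identification $T^*\check\cA\simeq\check P_\red$, and carries $H$ and its flow, which is complete, into the reduced Hamiltonian and the reduced flow. In particular, $\check P_\red=P_\red$ if and only if $H$ is singular on every wall of $\check\cA$.}

\pf We use the following standard facts \cite{KAH,He}.
\begin{itemize}
\item[(i)] The map $(k,X,X')\mapsto ke^Xe^{X'}$ is a diffeomorphism from $Y_+\times\cY_-^-\times\cY_-^+$ onto $Y$, and $Y^+=Y_+^+\exp(\cY_-^+)$.
\item[(ii)] The normalizer of $\cA$ in $Y_+^+$, taken modulo $M$, is $W$. Two elements of $\cA\times\cA$ that are conjugate under $Y_+^+$ are conjugate under $W$.
\item[(iii)] Let $\cN_q$ be the centralizer of $q\in\cA$ in $\cY_-^-$. Every element of $\cN_q$ can be conjugated into $\cA$ by an element of $Y_+^+$ that fixes $q$.
\end{itemize}

Consider the constraints (\ref{constr}) with $y=e^q$, for any $q\in\cA$ and $\xi'\in\cO$. By (\ref{sol1}) and (\ref{sol2}), they can be solved for $J$ exactly if $\phi(\xi')=0$ and the components $\eta^0_\alpha$ formed from $\xi'$ vanish for all $\alpha\in\Sigma^0$ with $\alpha(q)=0$. By Lemma 2, this means that $\xi'\in M\xi$ and $q\in\cA_\circ$. The solutions then form an affine space over $\cN_q$. Let $J_0(q,\xi')$ be the solution orthogonal to $\cN_q$.

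The function $J_0$ is smooth in $q\in\cA_\circ$. Indeed, if a root $\alpha\in\Sigma^0$ vanishes somewhere on $\cA_\circ$, then $\eta^0_\alpha=0$, and the $(\alpha,+)$ component of $J_0(q,\xi)$ equals $-(1+\tanh\frac{\alpha(q)}2)\xi^l_{\alpha,+}$ everywhere. By its uniqueness, $J_0$ is equivariant under any $k\in Y_+^+$ that conjugates $q$ into $\cA$. Define the continuous map
$$
\iota:T^*\cA_\circ\to P_\red,\qquad\iota(q,p):=\bigl[e^q,\,p+J_0(q,\xi),\,\xi\bigr].
$$
It pulls the reduced Hamiltonian back to $H$.

The normalizer of $\cA$ preserves $\phi^{-1}(0)=M\xi$, so every element of $W$ has a representative that fixes $\xi$. Hence $\cA_\circ$, $\iota$ and $H$ are $W$-invariant.

Every point of $P_\red$ has a representative with $y\in\exp(\cA)$. By (iii) we can move the $\cN_q$ component of $J$ into $\cA$, and then use $M$ to move $\xi'$ to $\xi$. Thus $\iota$ is onto. If $\iota(q,p)=\iota(q',p')$, then (i) shows that the element of $G$ relating the two representatives has the form $(k,k)$ with $k\in Y_+^+$. It conjugates $(q,p)$ into $(q',p')$. By (ii), the fibres of $\iota$ are exactly the $W$-orbits.

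The action of $G$ is proper, so $P_\red$ is locally compact and Hausdorff. The norm of $X$ in (i) defines a continuous function on $P_\red$, whose pull-back by $\iota$ is $\vert q\vert$. By Lemma 2, for real $q$ the potential differs by a bounded function from $\sum_{h\ni0}g_h\langle e_h,q\rangle^{-2}$, whose coefficients are non-negative. The subsets of $T^*\cA_\circ$ given by $\vert q\vert\leq C$, $H\leq C$ are therefore compact. Hence $\iota$ is proper, and it induces a homeomorphism. Since $p$ is bounded along each trajectory, this compactness also implies that the flow of $H$ is complete.

Over each open chamber of $W$, the map $\iota$ intertwines the flows by \cite{F}. A trajectory of $H$ that starts over an open chamber is real analytic, so it meets the walls at a discrete set of times. By continuity its image is a reduced trajectory for all times. Such initial values are dense, and thus $\iota$ intertwines the flows everywhere.
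\epf

In cases (a) and (c) we always have $\check P_\red=P_\red$. In case (e) this holds exactly if $g_1>0$. For case (b) with $m<n$, the condition $x_0^2\neq y_0^2$ imposed in \cite{AF,F} turns out to be necessary as well as sufficient.

\section{Conclusion}

We have determined the indecomposable spinless Hamiltonians that arise from free motion on a non-compact simple Lie group by reduction under $Y_+\times Y^+$. They are the systems (\ref{I})--(\ref{III}) with the couplings (\ref{cond}), and the groups $SL(n,\bC)$, $SU(n,n)$ and $SU(n,2n)$ suffice to produce all of them. The Sutherland systems of the exceptional root systems, with non-zero coupling on every root, cannot be obtained in this scheme, not even as invariant subsystems with frozen spin. This obstruction is a classical one. In quantum reduction, scalar radial operators with special couplings do exist for the exceptional root systems, for example those of the small $K$-types classified by Oda and Shimeno \cite{OS}.

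Our classification concerns Hamiltonians. We have not listed all the data $(Y,\gamma,\cO)$ that lead to a given one, nor decided which sums in Theorem 1 occur within a single reduction. It would also be worthwhile to use the realizations (c)--(e) to study the scattering and the bound motions of the corresponding systems.

\end{document}
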